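\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Mc{\mathcal{M}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}

\title{Inversion of the uncentered Hardy--Littlewood\\ maximal operator on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonnegative integrable function on the real line is determined by its uncentered Hardy--Littlewood maximal function. This settles the two-sided case of the uniqueness problem studied by Ephremidze, in which positive answers were known for one-sided averages and in discrete time. The proof rests on a comparison inequality with a sharp constant, and covers finite measures, $L^p$ functions with $p<\infty$, and ergodic flows. We also show that the inverse map is continuous, and that every absolutely continuous function on a bounded interval is the maximal function, taken without absolute value, of exactly one integrable function. For uncentered balls in any dimension $d\ge2$, uniqueness fails.
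\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 42B25, 28A15, 28D10

\section{Introduction}

Let $J=(l,r)$ be a bounded interval, let $f\in L^1(J)$ be real-valued, and consider the one-sided maximal function
$$
M^+f(x):=\sup_{x<b\le r}\frac1{b-x}\int_x^bf(y)\,dy,\qquad x\in J.
$$
Although it is a supremum, $M^+f$ retains all the information on $f$. Ephremidze \cite{E96} discovered this in 1996, in the periodic setting. The deterministic case of the representation theorem of Bank and El Karoui \cite{BEK} even gives the formula
\begin{equation}\label{eq:onesided}
\int_x^rf(y)\,dy=\int_x^r\inf_{x\le s\le y}M^+f(s)\,dy,\qquad x\in J.
\end{equation}
One-sided uniqueness theorems have also been proved for measure-preserving transformations by Ephremidze \cite{E02a} and Jones \cite{Jones}, for flows by Ephremidze \cite{E02b}, for ratio averages by Zweim\"uller \cite{Zwei}, and for Borel measures by Ephremidze and Fujii \cite{EF}.

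\vspace{0.5em}

Here we consider the same question for the classical two-sided, or uncentered, operator
\begin{equation}\label{eq:M}
Mf(x):=\sup_{a<x<b}\frac1{b-a}\int_a^bf(y)\,dy,\qquad 0\le f\in L^1(\R).
\end{equation}
Does $Mf=Mg$ imply $f=g$? This is the problem with which \cite{EF} and the survey \cite{E10} begin. Its discrete-time ergodic version was solved by Hagelstein \cite{Hag} and by Ephremidze \cite{E05}. For the \emph{centered} operator, Solyanik \cite{Sol} recently gave a negative answer in every dimension, replying to a question of Hagelstein; he reports that the one-dimensional idea was found independently by Nazarov. To our knowledge, the question has remained open for \eqref{eq:M}.

\vspace{0.5em}

The difficulty is that $Mf$ is the larger of a left and a right maximal function, and does not reveal the smaller one. Thus \eqref{eq:onesided} cannot be used. Similarly, the rising sun lemma gives the exact mass of $f$ on a component of a one-sided level set, whereas the length of a component of $\{Mf>\lambda\}$ determines that mass only up to a factor of two.

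\vspace{0.5em}

Our main result is that the answer is positive. It suffices that $Mf=Mg$ almost everywhere, and $f,g$ may be replaced by finite measures. The proof studies the level sets of a primitive of $f-g$. On a bounded interval, almost every such level set is finite, so it has a point at which the maximal function is largest. We show that an optimal interval issued from this point, for $f$ or for $g$, must reach another point of the same level set, where the maximal function is larger still. This argument yields a comparison inequality that is stronger than uniqueness. Singular parts are identified separately, by a blow-up argument.

\vspace{0.5em}

We complete the uniqueness theorem with existence and stability results. If signed functions are allowed, every absolutely continuous function on a bounded interval is a maximal function, and its preimage is the limit of an explicit recursion. For nonnegative measures of bounded mass, convergence in measure of the maximal functions implies vague convergence of the measures. As an application, we obtain the continuous-time counterpart of the theorems in \cite{E05,Hag}. Finally, adapting the ``blind spot'' idea of \cite{Sol}, we show that the uncentered operator over balls is not injective when $d\ge2$. Among the centered and uncentered maximal operators over Euclidean balls, \eqref{eq:M} is therefore the only injective one.

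\vspace{0.5em}

Section \ref{sec:main} states the uniqueness and existence results, the application to flows and the counterexample. Section \ref{sec:stability} is devoted to stability. The remaining proofs are given in Section \ref{sec:proofs}, and the classical tools are collected in the appendix.

\section{The inverse problem for the uncentered maximal operator}
\label{sec:main}

\subsection{Preliminaries and formulation of the problem}

We write $|A|$ for the Lebesgue measure of a set $A$. For an open interval $J\subseteq\R$, let $\Mc(J)$ be the collection of all
$$
\mu=f\,dx+\mu^s,
$$
where $f:J\to\R$ is integrable on bounded subsets of $J$, and $\mu^s$ is a nonnegative singular measure on $J$ that is finite on bounded sets. We call $f$ the density of $\mu$, and identify a function $f$ with $f\,dx$. When $J$ is bounded, the elements of $\Mc(J)$ are finite signed measures, which we extend by zero outside $J$. Set
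$$
M_J\mu(x):=\sup\Big\{\frac{\mu(I)}{|I|}~:~I\text{ is a bounded open interval},~x\in I\subseteq J\Big\},
\qquad M:=M_\R .
$$
No absolute value is taken. For $\mu\ge0$ this is the classical maximal function.

The function $M_J\mu$ is lower semi-continuous, and $f\le M_J\mu$ a.e. Since $\mu$ has no negative atoms, a slight enlargement of the interval shows that
\begin{equation}\label{eq:closed}
\mu(I)\le M_J\mu(x)\,|I|
\end{equation}
for every bounded nondegenerate interval $I\subseteq J$ whose closure contains the point $x\in J$.

A point $z\in J$ is called \emph{regular} for $\mu$ if $M_J\mu(z)<\infty$ and
$$
\lim_{s\downarrow0}\frac{\mu([z,z+s])}{s}=\lim_{s\downarrow0}\frac{\mu([z-s,z])}{s}=f(z).
$$
When $J$ is bounded, almost every point is regular, by Theorem \ref{thm:diff} and \eqref{eq:weak}. The inverse problem is to recover $\mu$ from the values of $M_J\mu$ outside a null set.

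\subsection{Uniqueness and existence results}

\subsubsection{A setting with a bounded interval}

\begin{theorem}\label{thm:interval}
Let $J$ be a bounded open interval, and let $\mu,\nu\in\Mc(J)$ have densities $f,g$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ If $M_J\mu\le M_J\nu$ a.e., then $\mu^s\le\nu^s$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ If $\mu^s=\nu^s$, then for every interval $I\subseteq J$,
\begin{equation}\label{eq:comparison}
\Big|\int_I(f-g)\,dx\Big|~\le~\int_{\{(f-g)(M_J\mu-M_J\nu)>0\}}|f-g|\,dx .
\end{equation}

\noindent$\mathrm{(iii)}$ If $M_J\mu=M_J\nu$ a.e., then $\mu=\nu$.
\end{theorem}

\begin{remark}
$\mathrm{(i)}$ Equality holds in \eqref{eq:comparison} when $f=g+1$ and $I=J$, so the constant is sharp.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ By \eqref{eq:comparison}, if $f\ne g$ in $L^1(J)$, then $f-g$ and $M_Jf-M_Jg$ have the same strict sign on a set of positive measure. In finite dimensions, this property is the classical route to injectivity of Gale and Nikaid\^o \cite{GN}.

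\vspace{0.3em}
\noindent$\mathrm{(iii)}$ The sign condition on the singular part cannot be dropped. On $J=(-1,1)$, all the measures $dx-c\,\delta_0$, $c\ge0$, have maximal function $1$ away from the origin.
\end{remark}

\subsubsection{A setting with decay at infinity}

On the whole line, we apply Theorem \ref{thm:interval} to the components of the level sets.

\begin{theorem}\label{thm:line}
Let $\mu,\nu\in\Mc(\R)$ satisfy $M\mu=M\nu$ a.e.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ For each $\lambda\in\R$, one has $\mu=\nu$ on every bounded component of the open set $\{M\mu\vee M\nu>\lambda\}$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ If $\mu,\nu\ge0$ and $|\{M\mu>\lambda\}|<\infty$ for all $\lambda>0$, then $\mu=\nu$.

\vspace{0.3em}
\noindent In particular, $M$ is injective on the finite nonnegative Borel measures on $\R$, and on the nonnegative functions in $L^p(\R)$ for $1\le p<\infty$.
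\end{theorem}

\begin{remark}
The range of $p$ is optimal, since $M\mathbf 1_{(0,\infty)}=M\mathbf 1_\R=1$. Nonnegativity is needed in $\mathrm{(ii)}$, since $Mf=0$ for every nonpositive $f\in L^1(\R)$.
\end{remark}

\subsubsection{A setting with absolutely continuous data}

We next prescribe the maximal function and look for $f$.

\begin{theorem}\label{thm:repr}
$\mathrm{(i)}$ Let $J$ be a bounded open interval and let $\varphi:\overline J\to\R$ be absolutely continuous. There is a unique $f\in L^1(J)$ such that $M_Jf=\varphi$ everywhere on $J$. It satisfies
\begin{equation}\label{eq:bounds}
\varphi-|J|\,|\varphi'|~\le~f~\le~\varphi,\quad\text{a.e.}
\end{equation}

\noindent$\mathrm{(ii)}$ Let $\varphi:\R\to(0,\infty)$ be locally absolutely continuous and tend to $0$ at $\pm\infty$. There is a unique $f\in L^1_{\rm loc}(\R)$ such that $Mf=\varphi$ everywhere. It satisfies $\varphi-\ell_\varphi|\varphi'|\le f\le\varphi$ a.e., where $\ell_\varphi(x)$ is the length of the component of $\{\varphi\ge\varphi(x)\}$ containing $x$.
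\end{theorem}

\begin{example}
If $\ell_\varphi|\varphi'|\le\varphi$ a.e.\ in $\mathrm{(ii)}$, then $f\ge0$, so $\varphi$ is a Hardy--Littlewood maximal function in the classical sense. This applies to $\varphi(x)=(1+|x|)^{-\gamma}$ for $0<\gamma\le1/2$. By \eqref{eq:bounds}, every Lipschitz function on a bounded interval becomes a classical maximal function on that interval after a large constant is added.
\end{example}

\begin{remark}
The function $f$ in $\mathrm{(i)}$ is the weak limit in $L^1(J)$ of step functions computed from $\varphi$ by the recursion \eqref{eq:recursion}. Aldaz and P\'erez L\'azaro \cite{APL} proved that the uncentered maximal function of a function of bounded variation is absolutely continuous. The recursion therefore reconstructs every function of bounded variation on $J$ from its maximal function.
\end{remark}

\subsection{Ergodic flows and higher dimensions}
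\label{subsec:applications}

\subsubsection{The two-sided maximal function of a flow}

Let $(T_t)_{t\in\R}$ be a jointly measurable, ergodic group of measure-preserving transformations of a probability space $(\Om,\Fc,\P)$. For a real-valued $f\in L^1(\P)$, set
$$
f^*(\om):=\sup_{a<0<b}\frac1{b-a}\int_a^bf(T_t\om)\,dt .
$$

\begin{proposition}\label{prop:flow}
If $f,g\in L^1(\P)$ and $f^*=g^*$ a.s., then $f=g$ a.s.
\end{proposition}

\begin{remark}
The one-sided version is proved in \cite{E02b}, and the discrete-time version in \cite{E05,Hag}. For the rotation flow of the circle, Proposition \ref{prop:flow} says that $M$ is injective on real-valued, locally integrable functions of a given period. This is the two-sided counterpart of the theorem in \cite{E96}.
\end{remark}

\subsubsection{Uncentered balls in dimension at least two}

For $0\le f\in L^1(\R^d)$, let $M^{(d)}f(x)$ be the supremum of the averages of $f$ over all open Euclidean balls containing $x$.

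\begin{proposition}\label{prop:balls}
For every $d\ge2$, there are bounded, compactly supported, nonnegative functions $f,g$ on $\R^d$ such that $\|f-g\|_{L^1}>0$ and $M^{(d)}f=M^{(d)}g$ everywhere.
\end{proposition}

\begin{remark}
As in the centered case treated in \cite{Sol}, we construct a small region that no optimal sphere crosses, and move mass inside it. The background function and the comparison of balls are different. We do not treat cubes or rectangles.
\end{remark}

\section{A stability analysis of the inverse map}
\label{sec:stability}

Recall that $\mu_n\to\mu$ vaguely if $\int\xi\,d\mu_n\to\int\xi\,d\mu$ for all continuous, compactly supported $\xi$.

\begin{theorem}\label{thm:stability}
Let $(\mu_n)_{n\ge1}$ be nonnegative measures on $\R$ with $\sup_n\mu_n(\R)<\infty$. Suppose that $M\mu_n$ converges locally in measure to a function $\varphi:\R\to[0,\infty)$. Then there is a unique finite nonnegative measure $\mu$ such that $M\mu=\varphi$ a.e., and $\mu_n\to\mu$ vaguely.
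\end{theorem}

\begin{remark}
$\mathrm{(i)}$ The example $\mu_n=\delta_{1/n}$ shows that convergence in total variation cannot be expected.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ The operator $M$ itself is not continuous for these topologies. The functions $f_n(x)=(1+\sin nx)\mathbf 1_{[0,1]}(x)$ converge vaguely to $\mathbf 1_{[0,1]}$, but $Mf_n\ge f_n$ does not converge to $1$ in measure on $[0,1]$. The proof has to show that convergence of $M\mu_n$ excludes oscillations that are visible to $M$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Every subsequence has a further subsequence along which $M\mu_n\to\varphi$ a.e.\ and $\mu_n$ converges vaguely to a finite nonnegative measure $\mu$. By Theorem \ref{thm:line}, it suffices to prove that $M\mu=\varphi$ a.e.\ for any such limit. We work along this subsequence.

Since $\mu(I)\le\liminf_n\mu_n(I)$ for open $I$, one has $M\mu\le\varphi$ a.e. Suppose that the inequality is strict on a set of positive measure. Choose $\eta\in(0,1)$ and $N\ge1$ such that $\{M\mu+2\eta<\varphi<N\}$ has positive measure, and put $\eps:=\eta/(2N+2)$. For some $\lambda$, the set
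$$
A:=\{M\mu+2\eta<\varphi<N\}\cap\{\lambda<\varphi<\lambda+\eps\}
$$
has positive measure. Then
\begin{equation}\label{eq:onA}
M\mu<\lambda-\eta\quad\text{on }A,\qquad\text{and}\qquad0<\lambda<N .
\end{equation}
By the density theorem, there is a bounded open interval $Q$ with $|Q\setminus A|<\eps|Q|$.

\vspace{0.5em}
\noindent\textbf{Step 1. The relevant intervals shrink.}
For a.e.\ $x\in A\cap Q$ and all large $n$, there is an open interval $I_n\ni x$ with $\mu_n(I_n)>\lambda|I_n|$. The lengths $|I_n|$ are bounded, because the masses are. If a subsequence of $(I_n)$ converged to a nondegenerate compact interval $I$, vague convergence would give $\mu(I)\ge\lambda|I|$, contradicting \eqref{eq:closed} and \eqref{eq:onA}. Hence $|I_n|\to0$. It follows that, for all large $n$, the set
$$
A_n:=\{x\in Q~:~M_Q\mu_n(x)>\lambda,~M\mu_n(x)<\lambda+\eps\}
$$
satisfies $|Q\setminus A_n|\le\eps|Q|$.

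\vspace{0.5em}
\noindent\textbf{Step 2. A lower bound for $\mu_n(Q)$.}
Fix such an $n$. For each $x\in A_n$, choose an open interval $I_x$ with $x\in I_x\subseteq Q$ and $\mu_n(I_x)>\lambda|I_x|$. Let $U$ be the union of these intervals, and let $E:=\{M\mu_n>\lambda+\eps\}$.

On $U\setminus E$ one has $\mu_n\le(\lambda+\eps)\,dx$, by Theorem \ref{thm:diff}. Every component of $U$ meets $A_n$, which is disjoint from $E$. Therefore every component of the open set $U\cap E$ has an endpoint outside $E$, and \eqref{eq:closed} gives
$$
\mu_n(U\cap E)\le(\lambda+\eps)|U\cap E|\le(\lambda+\eps)\eps|Q| .
$$
Consequently $(\mu_n-\lambda\,dx)^+(U)\le\eps(1+\lambda+\eps)|Q|$. By Lemma \ref{lem:cover},
$$
\mu_n(Q)\ge\mu_n(U)\ge\lambda(1-\eps)|Q|-\eps(1+\lambda+\eps)|Q|\ge(\lambda-\eta)|Q| .
$$

Letting $n\to\infty$, we obtain $\mu(\overline Q)\ge(\lambda-\eta)|Q|$. Thus $M\mu\ge\lambda-\eta$ on $Q$. Since $Q$ meets $A$, this contradicts \eqref{eq:onA}.
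\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Two lemmas on optimal intervals}

\begin{lemma}\label{lem:optimal}
Let $J=(l,r)$ be an open interval, let $\mu\in\Mc(J)$ have density $f$, and let $z$ be a regular point with $f(z)<\kappa:=M_J\mu(z)$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ If $J$ is bounded, there is a nondegenerate compact interval $I\subseteq\overline J$, with $z$ as an endpoint, such that $\mu(I)=\kappa|I|$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ Whether or not $J$ is bounded, any such interval satisfies $M_J\mu>\kappa$ on $(I\cap J)\setminus\{z\}$.
\end{lemma}

\begin{proof}
$\mathrm{(i)}$ The point $z$ is not an atom. Splitting intervals at $z$ and using \eqref{eq:closed}, we see that $\kappa$ is the larger of the suprema of the two functions
$$
(z,r]\ni b\longmapsto\frac{\mu([z,b])}{b-z},\qquad [l,z)\ni a\longmapsto\frac{\mu([a,z])}{z-a}.
$$
Both are upper semi-continuous, because $\mu^s\ge0$, and both tend to $f(z)<\kappa$ at $z$. So one of them attains the value $\kappa$.

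\vspace{0.3em}
\noindent$\mathrm{(ii)}$ By reflection, assume that $I=[z,b]$. Let $z'\in(z,b]\cap J$. Since $f(z)<\kappa$, there is $y\in(z,z')$ with $\mu([z,y])<\kappa(y-z)$. Then $\mu((y,b])>\kappa(b-y)$, and \eqref{eq:closed} gives $M_J\mu(z')>\kappa$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $J'$ be an open interval, $\mu\in\Mc(J')$ and $\lambda\in\R$. Let $J=(l,r)$ with $l,r\in J'$, and suppose that $M_{J'}\mu\le\lambda$ at both $l$ and $r$. Then $M_J\mu=M_{J'}\mu$ on $J\cap\{M_{J'}\mu>\lambda\}$.
\end{lemma}

\begin{proof}
Let $I\subseteq J'$ be a bounded open interval meeting $J$, on which $\mu$ has average $\alpha>\lambda$. Each component of $I\setminus J$ has $l$ or $r$ as an endpoint, so its average is at most $\lambda$ by \eqref{eq:closed}. The average on $I\cap J$ is therefore at least $\alpha$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
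Item $\mathrm{(iii)}$ follows from the other two: $\mathrm{(i)}$ gives $\mu^s=\nu^s$, and then \eqref{eq:comparison} gives $f=g$ a.e.

\vspace{0.5em}
\noindent\textbf{Step 1. Comparison of the singular parts.}
Put $\sigma:=\mu^s+\nu^s$, and write $\mu^s=p\sigma$ and $\nu^s=q\sigma$. Suppose that $\sigma(\{p>q\})>0$. We shall find a set of positive Lebesgue measure on which $M_J\mu>M_J\nu$.

By Theorem \ref{thm:diff}, there is $z\in J$ such that $p_0:=p(z)>q_0:=q(z)\ge0$ and, as $s\downarrow0$,
$$
\theta(s):=\frac{\sigma(I_s)}{s}\longrightarrow\infty,\qquad\frac{\tau(I_s)}{\sigma(I_s)}\longrightarrow0,
$$
where $I_s:=(z-s,z+s)$ and $\tau:=|\mu-p_0\sigma|+|\nu-q_0\sigma|$. Indeed, $(1+|f|+|g|)\,dx$ is singular with respect to $\sigma$, and $\sigma$-a.e.\ point is a Lebesgue point of $p$ and $q$ for $\sigma$.

Let $\eps:=(p_0-q_0)/40$. Fix $R>0$ such that $I_R\subseteq J$ and $\tau(I_s)\le\eps\sigma(I_s)$ for all $s\le R$. For $\delta\in(0,R)$, choose $s_0\in[\delta,R]$ with
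$$
\theta_0:=\theta(s_0)\ge\tfrac12\sup_{[\delta,R]}\theta .
$$
As $\delta\downarrow0$, one has $\theta_0\to\infty$, and hence $s_0\to0$. We can thus arrange that
\begin{equation}\label{eq:scale}
s_0\le\frac R2,\qquad\frac{2|\nu|(J)}{R}\le8\eps\theta_0,\qquad\tau(I_s)\le2\eps\theta_0s\quad\text{for }s\in[s_0,R].
\end{equation}

Let $x\in I_{s_0}$, let $I\subseteq I_R$ be an open interval containing $x$, and let $s$ be the smallest number with $I\subseteq I_s$. If $s\ge2s_0$, then $|I|\ge s/2$, so $\tau(I)/|I|\le4\eps\theta_0$. Otherwise $I\subseteq I_{2s_0}$, and such intervals are controlled by \eqref{eq:weak}:
$$
\big|\{M_{I_{2s_0}}\tau>8\eps\theta_0\}\big|\le\frac{2\tau(I_{2s_0})}{8\eps\theta_0}\le s_0 .
$$
Since $|I_{s_0}|=2s_0$, there is a set $G\subseteq I_{s_0}$ with $|G|\ge s_0$ on which $M_{I_R}\tau\le8\eps\theta_0$ and $m:=M_{I_R}\sigma$ is finite. Also $m\ge\theta_0/2$ on $I_{s_0}$.

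An interval that meets $I_{s_0}$ and is not contained in $I_R$ has length at least $R/2$. By \eqref{eq:scale}, its $\nu$-average is at most $8\eps\theta_0$. Therefore, on $G$,
$$
M_J\mu\ge p_0m-8\eps\theta_0,\qquad M_J\nu\le q_0m+8\eps\theta_0 .
$$
It follows that $M_J\mu-M_J\nu\ge20\eps\theta_0-16\eps\theta_0>0$ on $G$. This proves $\mathrm{(i)}$.

\vspace{0.5em}
\noindent\textbf{Step 2. Reduction of \eqref{eq:comparison} to finite level sets.}
Assume now that $\mu^s=\nu^s$, and write $J=(l,r)$. Set
$$
h:=f-g,\qquad D(x):=\int_l^xh(y)\,dy,\qquad w:=M_J\mu\vee M_J\nu .
$$
Let $N$ be the null set of points of $J$ that fail to be regular for $\mu$ or for $\nu$, and let
$$
S:=N\cup\{h=0\}\cup\{x\in J\setminus N~:~h(x)(M_J\mu(x)-M_J\nu(x))>0\}.
$$
The right-hand side of \eqref{eq:comparison} equals $\int_S|h|\,dx$. The left-hand side is at most the length of the interval $D(J)$. Put $Z_t:=\{x\in J:D(x)=t\}$. We claim that
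\begin{equation}\label{eq:claim}
Z_t\cap S\ne\emptyset\quad\text{whenever $Z_t$ is finite and nonempty and }t\notin\{D(l),D(r)\}.
\end{equation}
By Theorem \ref{thm:area}, $Z_t$ is finite for a.e.\ $t$. Given \eqref{eq:claim}, the same theorem yields
$$
|D(J)|\le\int_\R\#(Z_t\cap S)\,dt=\int_S|h|\,dx,
$$
which proves $\mathrm{(ii)}$.

\vspace{0.5em}
\noindent\textbf{Step 3. Proof of \eqref{eq:claim}.}
Suppose that $Z_t\cap S=\emptyset$. Choose $z\in Z_t$ maximizing $w$ over the finite set $Z_t$, and put $\kappa:=w(z)$. Exchanging $\mu$ and $\nu$, and replacing $t$ by $-t$, leaves $S$, $w$ and the level set unchanged. We may therefore assume that $h(z)<0$. Since $z\notin S$, this forces $M_J\mu(z)\ge M_J\nu(z)$, and so
$$
f(z)<g(z)\le M_J\nu(z)\le M_J\mu(z)=\kappa .
$$
By Lemma \ref{lem:optimal}$\mathrm{(i)}$, and after a reflection if necessary, there is $b\in(z,r]$ with $\mu([z,b])=\kappa(b-z)$. On the other hand, $\nu([z,b])\le\kappa(b-z)$ by \eqref{eq:closed}. Hence
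$$
D(b)-t=\mu([z,b])-\nu([z,b])\ge0 .
$$
But $D'(z)=h(z)<0$, so $D<t$ immediately to the right of $z$. By continuity, $D(z')=t$ for some $z'\in(z,b]$. As $D(r)\ne t$, the point $z'$ belongs to $Z_t$. Lemma \ref{lem:optimal}$\mathrm{(ii)}$ now gives $w(z')\ge M_J\mu(z')>\kappa$, contradicting the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Put $w:=M\mu\vee M\nu$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ Let $J$ be a bounded component of $\{w>\lambda\}$. Both $M\mu$ and $M\nu$ are at most $\lambda$ at the endpoints of $J$, and $M\mu=M\nu>\lambda$ a.e.\ on $J$. By Lemma \ref{lem:local}, $M_J\mu=M_J\nu$ a.e. Theorem \ref{thm:interval} gives $\mu=\nu$ on $J$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ Unless $\mu=\nu=0$, one has $w>0$ everywhere. The open sets $\{w>1/k\}$, $k\ge1$, then increase to $\R$. They have finite measure, so their components are bounded, and $\mathrm{(i)}$ applies to each of them.

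\vspace{0.3em}
For a finite measure, the hypothesis on level sets follows from \eqref{eq:weak}. For $0\le f\in L^p(\R)$, it follows from \eqref{eq:weak} and the bound $Mf\le\lambda/2+M(f\mathbf 1_{\{f>\lambda/2\}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repr}]
Uniqueness follows from Theorems \ref{thm:interval} and \ref{thm:line}$\mathrm{(i)}$. We prove existence.

\vspace{0.5em}
\noindent\textbf{Step 1. The discrete problem.}
Divide $J$ into $n\ge2$ cells of length $\delta=|J|/n$, and let $\varphi_k$ be the value of $\varphi$ at the midpoint of the $k$-th cell. A \emph{block} is a nonempty set of consecutive indices. List the indices so that $\varphi_k$ is nonincreasing along the list, breaking ties arbitrarily. Let $\Bc_k$ be the collection of blocks whose last element in this list is $k$; it contains $\{k\}$. Following the list, define
\begin{equation}\label{eq:recursion}
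f_k:=\min_{B\in\Bc_k}\Big(\#B\,\varphi_k-\sum_{j\in B\setminus\{k\}}f_j\Big).
\end{equation}
Only values already defined occur on the right. Every block belongs to some $\Bc_k$, so
\begin{equation}\label{eq:blocks}
\frac1{\#B}\sum_{j\in B}f_j\le\min_{j\in B}\varphi_j\quad\text{for every block }B.
\end{equation}
Let $B_k$ be a minimizer in \eqref{eq:recursion}. The mean of $(f_j)$ over $B_k$ is exactly $\varphi_k$. Denote by $B^-$ and $B^+$ the parts of $B_k$ strictly to the left and to the right of $k$. Applying \eqref{eq:blocks} to $\{k\}$, $B^-$ and $B^+$, we obtain
\begin{equation}\label{eq:discretebound}
0\le\varphi_k-f_k=\sum_{j\in B^-\cup B^+}(f_j-\varphi_k)\le\#B^-(\varphi_{k-1}-\varphi_k)+\#B^+(\varphi_{k+1}-\varphi_k),
\end{equation}
where the term of an empty part is omitted.

\vspace{0.5em}
\noindent\textbf{Step 2. Passage to the limit.}
Let $f^n,\varphi^n,\ell^n,\psi^n$ be the step functions whose values on the $k$-th cell are
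$$
f_k,\qquad\varphi_k,\qquad\delta\,\#B_k,\qquad\delta^{-1}\max\{|\varphi_j-\varphi_k|:1\le j\le n,~|j-k|=1\}.
$$
By \eqref{eq:discretebound},
\begin{equation}\label{eq:stepbound}
0\le\varphi^n-f^n\le\ell^n\psi^n,\qquad\ell^n\le|J| .
\end{equation}
Clearly $\varphi^n\to\varphi$ uniformly. Moreover $\psi^n\to|\varphi'|$ in $L^1(J)$. This is immediate for $\varphi\in C^1(\overline J)$, and extends by density, because replacing $\varphi$ by $\widetilde\varphi$ changes $\psi^n$ by at most $2\|\varphi'-\widetilde\varphi'\|_{L^1}$ in $L^1(J)$.

Thus $(f^n)$ is uniformly integrable. By the Dunford--Pettis theorem, we may pass to a subsequence converging weakly in $L^1(J)$ to some $f$. This limit satisfies \eqref{eq:bounds}. The primitives of $f^n$ are equicontinuous, so they converge uniformly to that of $f$. Approximating intervals by blocks in \eqref{eq:blocks}, we get $M_Jf\le\varphi$ everywhere.

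Let $A$ be the set of points where $\ell^n\to0$ along the chosen subsequence. By \eqref{eq:stepbound},
$$
\int_A|\varphi^n-f^n|\,dx\le|J|\,\big\|\psi^n-|\varphi'|\big\|_{L^1}+\int_A\ell^n|\varphi'|\,dx\longrightarrow0 .
$$
So $f=\varphi$, and hence $M_Jf=\varphi$, a.e.\ on $A$. If $x\in J\setminus A$, consider for each $n$ the interval formed by the block $B_k$ of the cell containing $x$. A subsequence of these intervals converges to a nondegenerate compact interval containing $x$, on which $f$ has average $\varphi(x)$. Therefore $M_Jf=\varphi$ a.e.\ on $J$. By Theorem \ref{thm:interval}, the limit $f$ does not depend on the subsequence, so the whole sequence converges weakly.

\vspace{0.5em}
\noindent\textbf{Step 3. Equality at every point.}
Suppose that $M_Jf(x)<\varphi(x)-3\eps$ for some $x\in J$ and $\eps>0$, and put $\lambda:=\varphi(x)-\eps$. For small $s>0$, let $U_s$ be the union of all open intervals in $J$ that meet $(x,x+s)$ and on which $f$ has average greater than $\lambda$.

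By \eqref{eq:closed}, none of these intervals has $x$ in its closure, so their left endpoints lie in $(x,x+s)$. Their lengths tend to $0$ uniformly as $s\downarrow0$. Otherwise, a limit of them would be a nondegenerate interval with left endpoint $x$ and average at least $\lambda$.

By Step 2, $U_s$ contains almost all of $(x,x+s)$ when $s$ is small. Hence $U_s$ coincides, up to a null set, with an interval $(x,x+s')$, where $s'\to0$ as $s\downarrow0$. For small $s$ one has $f\le\varphi\le\lambda+2\eps$ a.e.\ on this interval. By Lemma \ref{lem:cover}, the average of $f$ on it is at least $\lambda-2\eps=\varphi(x)-3\eps$. This contradicts \eqref{eq:closed} and proves $\mathrm{(i)}$.

\vspace{0.5em}
\noindent\textbf{Step 4. The whole line.}
For rational $\lambda>0$, each component $J$ of $\{\varphi>\lambda\}$ is bounded. Let $f_J$ be the solution on $J$ given by $\mathrm{(i)}$. If $J\subseteq J'$ are components at levels $\lambda>\lambda'$, then $\overline J\subseteq J'$, and Lemma \ref{lem:local} gives $M_Jf_{J'}=\varphi$ on $J$. By uniqueness, $f_{J'}=f_J$ a.e.\ on $J$.

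Any two of these components are nested or disjoint, and every bounded interval lies in one of them. So the $f_J$ define a function $f\in L^1_{\rm loc}(\R)$ with $Mf=\varphi$. The stated bounds follow from \eqref{eq:bounds}, applied to the component containing $x$, by letting $\lambda$ increase to $\varphi(x)$ through rational values.
\end{proof}

\subsection{Proofs of the results in Section \ref{subsec:applications}}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Write $f_\om(t):=f(T_t\om)$. For a.e.\ $\om$, this function is locally integrable and $Mf_\om(t)=f^*(T_t\om)$ for all $t$. The same holds for $g$, and $Mf_\om=Mg_\om$ a.e.\ by Fubini's theorem. By Theorem \ref{thm:ergodic}, $f\vee\E[f]\le f^*<\infty$ a.s. Let $\kappa\in\R$ be the essential infimum of $f^*$.

\vspace{0.5em}
\noindent\textbf{Step 1. The set $\{f^*>\kappa\}$.}
For rational $\lambda>\kappa$, the event $\{f^*\vee g^*\le\lambda\}$ has positive probability. Almost every orbit visits it at arbitrarily large positive and negative times. All components of $\{Mf_\om\vee Mg_\om>\lambda\}$ are then bounded, and $f_\om=g_\om$ a.e.\ on this set by Theorem \ref{thm:line}$\mathrm{(i)}$. Hence $f=g$ a.s.\ on $\{f^*>\kappa\}$.

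\vspace{0.5em}
\noindent\textbf{Step 2. The set $A:=\{f^*\le\kappa\}$.}
We show that $f=\kappa$ a.s.\ on $A$. The same argument applies to $g$, so this will finish the proof. We know that $f\le\kappa$ a.s.\ on $A$. Suppose that $A_0:=A\cap\{f<\kappa\}$ has positive probability.

For $\om\in A$, the set $K:=\{t:T_t\om\in A\}=\{Mf_\om\le\kappa\}$ is closed and contains $0$. Each component of $(0,b)\setminus K$ has its left endpoint in $K$, so $f_\om$ has average at most $\kappa$ on it. Thus
$$
\int_0^b(f_\om-\kappa)\,dt\le\int_0^b(f_\om-\kappa)\mathbf 1_K\,dt .
$$
Dividing by $b$ and letting $b\to\infty$, we get $\E[f]-\kappa\le\E[(f-\kappa)\mathbf 1_A]<0$.

For a.e.\ $\om\in A_0$, one has $f^*(\om)=\kappa$, while the averages of $f_\om$ over $[0,b]$ and $[-b,0]$ have limits smaller than $\kappa$, both as $b\downarrow0$ and as $b\to\infty$. The value $\kappa$ is therefore attained on one such interval. By Lemma \ref{lem:optimal}$\mathrm{(ii)}$, this interval meets $K$ only at $0$. This contradicts the local limit in Theorem \ref{thm:ergodic}, applied to $\mathbf 1_A$.
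\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
Let $B_s$ be the open ball of radius $s$ centered at the origin. Fix $\rho_1>1$ with $(1+2/\rho_1)^d<3/2$. For a small $\delta\in(0,1/4)$, set
$$
\Phi(y):=(1-|y|^2)^+,\qquad F:=\Phi\,\mathbf 1_{\R^d\setminus B_\delta}.
$$

\noindent\textbf{Step 1. Balls whose boundary contains the origin.}
We show that, if $\delta$ is small enough, every ball $Q$ of radius $\rho\le\rho_1$ with $0\in\partial Q$ is contained in a ball $Q'$ on which $F$ has a strictly larger average. After a slight enlargement of $Q'$, one can then also require $\overline Q\subseteq Q'$.

Let $P$ be the point of $\partial Q$ opposite to $0$, so that $Q=\{y:|y|^2<P\cdot y\}$. For $s\ge1$, the ball $Q_s:=P+s(Q-P)$ contains $Q$. It has center $(2-s)P/2$ and radius $s\rho$. The ratio $|Q\cap B_\delta|/|B_\delta|$ depends only on $\rho/\delta$, and tends to $1/2$ as $\rho/\delta\to\infty$. Fix $K\ge1$ such that it is at least $0.48$ when $\rho\ge K\delta$. There are three cases.

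\vspace{0.3em}
\emph{Case $1/2\le\rho\le\rho_1$.} The derivative at $s=1$ of the average of $\Phi$ on $Q_s$ is
$$
\frac1{|Q|}\int_Q\nabla\Phi(y)\cdot(y-P)\,dy=\frac2{|Q|}\int_{Q\cap B_1}(P\cdot y-|y|^2)\,dy>0 .
$$
So the assertion holds for $\Phi$, and by compactness the gain in the average can be bounded below uniformly over this family of balls. Replacing $\Phi$ by $F$ changes the averages concerned by at most $(2\delta)^d$, which preserves the gain for small $\delta$.

\vspace{0.3em}
\emph{Case $K\delta\le\rho\le1/2$.} Take $s=1+1/d$. Then $Q\subseteq Q_s\subseteq B_{2\rho}\subseteq B_1$. The average of $|y|^2$ on $Q_s$, minus its average on $Q$, equals
$$
\rho^2\Big((2-s)^2-1+\frac d{d+2}(s^2-1)\Big)=-\frac{2(d-1)\rho^2}{d^2(d+2)}<0 .
$$
Hence $\Phi$ has a larger average on $Q_s$ than on $Q$. Since $s^d\ge9/4$, removing $B_\delta$ lowers the average on $Q_s$ by at most $\frac49(\delta/\rho)^d$. It lowers the average on $Q$ by at least $0.48(1-\delta^2)(\delta/\rho)^d\ge0.45(\delta/\rho)^d$. Thus $Q'=Q_s$ works.

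\vspace{0.3em}
\emph{Case $\rho\le K\delta$.} Since $(2K)^{-1}Q\subseteq Q\cap B_\delta$, the average of $F$ on $Q$ is at most $1-(2K)^{-d}$. For small $\delta$, the ball $Q'=B_{\sqrt\delta}$ contains $Q$, and the average of $F$ on $Q'$ tends to $1$ as $\delta\downarrow0$.

\vspace{0.3em}
We now fix $\delta$ small enough for all three cases.

\vspace{0.5em}
\noindent\textbf{Step 2. Perturbation.}
We claim that, for small $\eta\in(0,\delta/4)$, the following holds for every measurable $v$ with $0\le v\le\eta\mathbf 1_{B_\eta}$. If the boundary of a ball $Q$ meets $B_\eta$, then there is a ball $Q'\supseteq Q\cup B_\eta$ on which $F+v$ has a larger average than on $Q$. Let $\rho$ be the radius of $Q$.

If $\rho\le\delta/4$, then $Q\subseteq B_\delta$. The average on $Q$ is at most $\eta$, and $Q'=B_1$ works for small $\eta$.

If $\rho\ge\rho_1$, note that $Q$ lies in a half-space $\{y:y\cdot e>-\eta\}$ with $|e|=1$. As $F$ is radial, $Q$ carries at most two thirds of the integral of $F+v$ when $\eta$ is small. The concentric ball of radius $\rho+2$ contains $B_1$ and carries the whole integral. It works by the choice of $\rho_1$.

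Finally, the balls of radius in $[\delta/4,\rho_1]$ whose boundary contains $0$ form a compact family. The inclusion $\overline Q\subseteq Q'$ and the strict inequality of Step 1 persist under small changes of $Q$. So there are $c>0$ and finitely many balls $Q'$, each containing $0$, such that every ball sufficiently close to this family lies in one of them, with a gain of at least $c$ in the average of $F$. For small $\eta$, this covers all balls of radius in $[\delta/4,\rho_1]$ whose boundary meets $B_\eta$, and each $Q'$ contains $B_\eta$. Since $v$ changes averages by at most $\eta$, taking $\eta<c$ proves the claim.

\vspace{0.5em}
\noindent\textbf{Step 3. Conclusion.}
By Step 2, the supremum defining $M^{(d)}(F+v)(x)$ can be restricted to balls that contain $B_\eta$ or are disjoint from it. It therefore depends on $v$ only through $\int v\,dy$. The functions
$$
f:=F+\eta\mathbf 1_{B_\eta\cap\{y_1>0\}},\qquad g:=F+\eta\mathbf 1_{B_\eta\cap\{y_1<0\}}
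$$
have the required properties.
\end{proof}

\appendix
\section{Some classical results}

The first result is the area formula for absolutely continuous functions; see \cite[Chapter 3]{Leoni}.

\begin{theorem}\label{thm:area}
If $D:[l,r]\to\R$ is absolutely continuous and $S\subseteq[l,r]$ is Lebesgue measurable, then
$$
\int_\R\#\{x\in S:D(x)=t\}\,dt=\int_S|D'(x)|\,dx .
$$
\end{theorem}

For the differentiation of measures, see \cite[Sections 1.6--1.7]{EG}.

\begin{theorem}\label{thm:diff}
Let $\sigma$ and $\tau$ be nonnegative Radon measures on $\R$, let $p\in L^1_{\rm loc}(\sigma)$, and write $I_s(z):=(z-s,z+s)$. For $\sigma$-a.e.\ $z$, as $s\downarrow0$, the ratio $\tau(I_s(z))/\sigma(I_s(z))$ converges to the density at $z$ of the part of $\tau$ that is absolutely continuous with respect to $\sigma$, and
$$
\frac1{\sigma(I_s(z))}\int_{I_s(z)}|p-p(z)|\,d\sigma\longrightarrow0 .
$$
In particular, the singular part of a nonnegative Radon measure $\mu$ is concentrated on $\{M\mu=\infty\}$.
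\end{theorem}

The next statement combines the ergodic theorem of Birkhoff and the local ergodic theorem of Wiener; see \cite[Chapter 1]{Krengel}.

\begin{theorem}\label{thm:ergodic}
In the setting of Proposition \ref{prop:flow}, for $f\in L^1(\P)$ and a.e.\ $\om$, the averages of $t\mapsto f(T_t\om)$ over $[0,b]$ and over $[-b,0]$ converge to $\E[f]$ as $b\to\infty$, and to $f(\om)$ as $b\downarrow0$.
\end{theorem}

Finally, in a minimal finite cover of a compact subset of $\R$ by open intervals, no point lies in more than two of the intervals. This standard fact gives the weak type inequality
\begin{equation}\label{eq:weak}
|\{M_J\mu>\lambda\}|\le\frac{2|\mu|(J)}{\lambda},\qquad\lambda>0,
\end{equation}
and also the following lemma.

\begin{lemma}\label{lem:cover}
Let $J$ be a bounded open interval, $\mu\in\Mc(J)$ and $\lambda\in\R$. If $U$ is a union of open intervals $I\subseteq J$ satisfying $\mu(I)>\lambda|I|$, then
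$$
\mu(U)\ge\lambda|U|-(\mu-\lambda\,dx)^+(U).
$$
\end{lemma}

\begin{proof}
Put $\gamma:=\mu-\lambda\,dx$ on $J$. Cover a compact set $K\subseteq U$ by a minimal finite family $(I_j)$ of the given intervals. Then
$$
\gamma^-(K)\le\sum_j\gamma^-(I_j)\le\sum_j\gamma^+(I_j)\le2\gamma^+(U).
$$
By inner regularity, $\gamma^-(U)\le2\gamma^+(U)$, that is, $\gamma(U)\ge-\gamma^+(U)$.
\end{proof}

\end{document}
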